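\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Non-extremal Kaluza-Klein multi-black holes in five dimensions without conical singularities or spatial symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the five-dimensional vacuum Einstein equations have static solutions with any number $N\geq3$ of non-extremal spherical black holes and a twisted Kaluza-Klein circle at infinity, which are regular on and outside the horizons. They contain neither conical singularities nor Kaluza-Klein bubbles, and all the horizons have the same temperature. The black holes are small and are placed on the Atiyah-Hitchin instanton. We show that the forces on them are given at leading order by the scalar Green function of the instanton, and that a winding number guarantees an exact equilibrium. Time translation is the only Killing field of these spacetimes. We compute their mass, tension and entropy, derive the Smarr relation, and give the charged solutions of Einstein-Maxwell-Dilaton theory.
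\end{abstract}

\section{Introduction}

An asymptotically flat static vacuum spacetime cannot contain more than one black hole \cite{BM,GIS}. A compact fifth dimension allows many more possibilities, particularly when the Kaluza-Klein (KK) circle is twisted over the sphere at infinity, as it is for the squashed black holes of \cite{IM}. Any number of extremal black holes can then be superposed, either with electric charge \cite{IKMT} or with rotation \cite{MIKT,TW}.

The non-extremal problem is harder. Stelea, Schleich and Witt \cite{SSW} constructed $N$ static non-extremal black holes on the multi-Taub-NUT instanton. They found that struts must be present between the holes, and extended the thermodynamics to include them. The regular static configurations in the literature use one of two devices. The first is a KK bubble or bolt, on which the KK circle shrinks to zero. This gives the chains of \cite{EH,EHO} and the black holes on the Taub-bolt instanton \cite{CT,SDD}. All of these have two axial symmetries and at most two spherical horizons. The second is periodicity: the holes are strung around an untwisted circle, perturbatively in \cite{DHMO}, or form an infinite array with different asymptotics \cite{KWY}.

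The purpose of this work is to remove the struts, for an arbitrary number of spherical black holes, without either device. As in \cite{SSW}, the background is a hyperk\"ahler instanton with a twisted KK circle. We take it to be the Atiyah-Hitchin manifold $X$ \cite{AH}. Its end is a Taub-NUT end divided by a reflection, and it describes the orientifold six-plane \cite{Sen}. Five-dimensional solutions on this base have been studied with a Maxwell field \cite{SM,Gh}, but we know of no vacuum black holes on it. Our result is the following.

\begin{theorem}
Fix $N\geq3$ and $L>0$. For every sufficiently small $\e>0$ there is a smooth solution $ds^2=-V^2dt^2+\hat g$ of the five-dimensional vacuum equations, whose spatial slice is $X$ with $N$ balls removed, with these properties.
\begin{enumerate}
\item[(i)] The boundary consists of $N$ regular non-degenerate horizons. Each is a nearly round $S^3$ of radius close to $2\e$, and each has temperature $T_H=1/(4\pi\e)$. There are no conical or other singularities on or outside the horizons.
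\item[(ii)] The metric has the KK asymptotics (\ref{asym}), with a circle of length $L$. This circle is not contractible in the exterior, so there is no KK bubble.
\item[(iii)] Every Killing field of the exterior is a multiple of $\partial_t$.
\end{enumerate}
\end{theorem}

To our knowledge these are also the first static vacuum black holes with compact horizons and zero cosmological constant that have no continuous spatial symmetry. For that reason the usual solution generating techniques do not apply, and we use gluing. Small black holes have been glued into dynamical spacetimes by Hintz \cite{Hi}, and into static spacetimes with positive cosmological constant in \cite{LR,many}. We treat the obstruction in the manner of Biquard \cite{Bi}. A reduced energy built from a Green function and its regular part is familiar from scalar problems \cite{BLR}.

Section 2 reduces the Einstein equations to the vanishing of $N$ forces. Section 3 balances these forces, completes the proof of the theorem and discusses the thermodynamics. Section 4 adds electric charge.

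\section{The gluing technique}

We work with the Euclidean metric $g=V^2d\tau^2+\hat g$. A tensor is called \emph{invariant} if it is preserved by translations and reflections of $\tau$. We write $\Delta=\nabla^a\nabla_a$, and $\Delta_L=-\Delta+\hbox{curvature}$ for the Lichnerowicz operator. Newton's constant is $1$, and $\delta=3/4$ throughout. We fix a smooth function $0\leq\eta\leq1$ with $\eta=0$ on $[0,2]$ and $\eta=1$ on $[3,\infty)$.

\subsection{The background and the building block}

We recall the geometry of $X$, the moduli space of two centred monopoles \cite{AH,GM,SS}. It is complete and hyperk\"ahler, and $SO(3)$ acts on it by isometries. In terms of left-invariant forms $\vartheta_i$,
\[
g_0=d\zeta^2+e_1(\zeta)^2\vartheta_1^2+e_2(\zeta)^2\vartheta_2^2+e_3(\zeta)^2\vartheta_3^2 .
\]
A point with $\zeta>0$ is labelled by an ordered triple $(\ell_1,\ell_2,\ell_3)$ of perpendicular lines through the origin of $\mathbb R^3$. At $\zeta=0$ the function $e_1$ vanishes and only $\ell_1$ remains. This orbit is the \emph{core} $\mathbb{RP}^2$, onto which $X$ retracts. At a point of the core, a rotation about $\ell_1$ turns the tangent plane through the same angle and the normal plane through twice that angle.

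For large $\zeta$, up to terms that decay exponentially with all derivatives, $g_0$ equals
\begin{equation}\label{GH}
H\,dx^2+H^{-1}(d\chi+\mathcal A)^2,\qquad H=1-\frac{L}{\pi r},\qquad d\mathcal A=*dH,\qquad \chi\sim\chi+L,
\end{equation}
divided by the involution $\iota:(x,\chi)\mapsto(-x,-\chi)$. Here $x\in\mathbb R^3$ lies on $\ell_3$, and $r=|x|$ increases with $\zeta$. The KK circle is the rotation of $(\ell_1,\ell_2)$ about $\ell_3$ through $\pi$. It carries $\ell_1$ around a non-contractible loop of the core, so it is not contractible in $X$.

The only Killing fields, even on the end alone, are the generators of $SO(3)$. Indeed, a Killing field preserves $|\Rm|\sim r^{-3}$ and so is tangent to the orbits, which are triaxial. A non-zero generator vanishes at exactly one point, the point of the core with $\ell_1$ along its axis.

Let $G(p,q)$ be the decaying Green function of $-\Delta$ on $X$, and let $d$ be the distance. In normal coordinates $z$ about $p$, Ricci-flatness gives $\det g_0=1+O(|z|^4)$, so $\Delta|z|^{-2}$ is bounded for $z\neq0$. Hence $G-1/(4\pi^2d^2)$ is of class $C^{1,3/4}$ in $q$, and by symmetry in $p$. Call its value on the diagonal $R(p)$. For distinct points $p_1,\dots,p_N$ define
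\begin{equation}\label{W}
W=\sum_iR(p_i)+\sum_{i\neq j}G(p_i,p_j).
\end{equation}

Our building block is an ansatz of Brill-Lindquist type. For a four-metric $\gamma$ and a function $0<u<1$ put
\[
g[\gamma,u]=\Big(\frac{1-u}{1+u}\Big)^2d\tau^2+(1+u)^2\gamma .
\]
Suppose that $\gamma$ is Ricci-flat and $u$ is harmonic. The formula for a conformal change of metric shows that the Ricci tensor of $g[\gamma,u]$ has only spatial components, and that
\begin{equation}\label{ric}
\Ric=\frac{2u\nabla^2u-4\,du\otimes du+|du|^2\gamma}{1-u^2}.
\end{equation}
This vanishes for $g_T=g[dy^2,s^{-2}]$, where $y\in\mathbb R^4$ and $s=|y|\geq1$. That is the Schwarzschild-Tangherlini metric with horizon radius $2$. It is smooth on $\mathbb R^2\times S^3$ when $\tau\sim\tau+4\pi$.

For $c\in\mathbb R^4$ the function $f_c=F(s)\,c\cdot y/s$ is harmonic for $g_T$ if
\[
\big((s^3-s^{-1})F'\big)'=3(s-s^{-3})F .
\]
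The solution regular at $s=1$ is increasing, so we may normalize it by $f_c=c\cdot y+O(s^{-2})$. The tensor $o_c=\nabla^2f_c=O(s^{-3})$ is trace-free and satisfies $\Delta_Lo_c=0$. It describes a translation of the black hole.

\subsection{Static zero modes}

We first show that these translations are the only zero modes of the two ingredients.

\begin{lemma}\label{outer}
A symmetric tensor $h$ on $X$ with $\Delta_Lh=0$ and $h=O(r^{-\delta})$ vanishes.
\end{lemma}

\begin{proof}
The trace is harmonic and decays, so it vanishes. Trace-free tensors are sections of $\Lambda^+\otimes\Lambda^-$, and $\Lambda^+$ is spanned by the parallel K\"ahler forms. Thus $h$ consists of three anti-self-dual forms $\omega$ annihilated by the Hodge Laplacian. We have $\nabla\omega=O(r^{-1-\delta})$ and $\delta>1/2$, so integration by parts gives $d\omega=0$.

Closed anti-self-dual forms obey $|\nabla\omega|^2\geq\frac32|\nabla|\omega||^2$ \cite{Se}. With the Weitzenb\"ock formula this gives
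\[
\Delta|\omega|^{1/2}\geq-C|\Rm|\,|\omega|^{1/2}\geq-Cr^{-27/8}.
\]
Comparison with the superharmonic function $r^{-7/8}$ yields $\omega=O(r^{-7/4})$, so $\omega\in L^2$. Hitchin \cite{Hit} proved that the only $L^2$ harmonic form on the double cover of $X$ is Sen's form, up to a factor. That form is linear in $\vartheta_1$ and is odd under the deck transformation. Hence $\omega=0$.
\end{proof}

The next statement is a form of the perturbative uniqueness of static black holes \cite{KI}. We give a direct proof, based on the cylindrical variables of Agostiniani and Mazzieri \cite{AM}.

\begin{lemma}\label{inner}
A smooth invariant symmetric tensor $h$ on $(\mathbb R^2\times S^3,g_T)$ with $\Delta_Lh=0$ and $h=O(s^{-\delta})$ equals $o_c$ for some $c$.
\end{lemma}

\begin{proof}
Elliptic estimates give $\nabla^mh=O(s^{-\delta-m})$. The trace and divergence of $h$ are harmonic and decay, so they vanish. Therefore $h$ solves the linearized Einstein equations. We denote the variations that it induces by dots.

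Put $V=\tanh\varphi$ and $\hat g=4\cosh^2\!\varphi\;\gamma$. The static vacuum equations become
\begin{equation}\label{cyl}
\Ric_\gamma=2\coth(2\varphi)\nabla^2\varphi-2\,d\varphi\otimes d\varphi+2|d\varphi|^2\gamma,\qquad\Delta\varphi=0 .
\end{equation}
Bochner's formula then reads
\[
\Delta|d\varphi|^2-2\coth(2\varphi)\langle d\varphi,d|d\varphi|^2\rangle=2|\nabla^2\varphi|^2 .
\]
The background is the cylinder $\gamma=dv^2+g_{S^3}$ with $\varphi=v=\ln s$. Hence the variation $\psi$ of $|d\varphi|^2$ satisfies $\Delta\psi=2\coth(2v)\,\partial_v\psi$.

On the horizon $|d\varphi|$ is twice the surface gravity, which is fixed by smoothness. So $\psi=0$ at $v=0$. Since $\dot\varphi=\dot V\cosh^2v$, we also have $\psi=O(e^{(2-\delta)v})$. The function $\cosh2v$ solves the same equation and grows faster. By the maximum principle $|\psi|$ lies below every positive multiple of it, so $\psi=0$.

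Now subtract the Lie derivative along $\dot\varphi\,\partial_v+Y$, where $Y$ is tangent to the spheres and is chosen, by integration in $v$, to remove the mixed components of $\dot\gamma$. This vector field is tangent to the horizon because $\dot\varphi=0$ there. Afterwards $\dot\varphi=0$ and $\dot\gamma_{vv}=-\psi=0$, so $\dot\gamma$ is a family $q(v)$ of tensors on $S^3$. The equation $\Delta\varphi=0$ and the mixed components of (\ref{cyl}) say that $q'$ is transverse and trace-free (TT). The tangential components say that
\begin{equation}\label{q}
q''+2\coth(2v)\,q'=2\big(D\Ric_{S^3}(q)-2q\big).
\end{equation}

Decompose $q=q_0+\mathcal L_Ug_{S^3}+f\,g_{S^3}$, with $q_0$ TT. The TT part of the right side of (\ref{q}) is $(\nabla^*\nabla+2)q_0$, so in $L^2(S^3)$
\[
\big(\sinh2v\,\langle q_0,q_0'\rangle\big)'=\sinh2v\,\big(\|q_0'\|^2+\|\nabla q_0\|^2+2\|q_0\|^2\big).
\]
Thus $\|q_0\|$ is non-decreasing. On the other hand, neither the Lie derivative nor the variation of the conformal factor contributes to $q_0$. So $q_0=O(e^{-\delta v})$, and hence $q_0=0$. It follows that $q'=0$, and (\ref{q}) reduces to $\nabla^2f=-f\,g_{S^3}$. Then $q$ is itself a Lie derivative. We conclude that $h=\mathcal L_Zg_T$ away from the horizon, where $Z$ is invariant and is bounded near the horizon.

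It remains to identify $Z$. Differentiating $\mathcal L_Z\hat g=h$ on the slice gives $|\nabla^2Z|\leq Cs^{-4}|Z|+Cs^{-1-\delta}$. Integrating along rays, we find first that $\nabla Z$ is bounded and then that $Z=Ay+O(s^{1-\delta})$ for a constant matrix $A$. Since $h$ decays, $A$ is antisymmetric, and we remove it by subtracting a rotation.

Because $h$ is TT, $\Delta Z=0$. The Cartesian components of $Z$ therefore have flat Laplacian $O(s^{-3-\delta})$ and sublinear growth, so $Z$ tends to a constant vector $c/2$. Finally, $\ln V$ is harmonic for $g_T$. For every $\nu>0$ the function $|Z-\frac12\nabla f_c|^2+\nu\ln V$ is subharmonic, tends to $-\infty$ at the horizon and tends to $0$ at infinity. It is therefore non-positive. Letting $\nu\to0$ gives $Z=\frac12\nabla f_c$ and $h=o_c$.
\end{proof}

\subsection{The forces on the black holes}

We now insert a black hole of radius $2\e$ at each point $p_i$, with $\tau\sim\tau+4\pi\e$. Let
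\[
u=4\pi^2\e^2\sum_jG(p_j,\cdot).
\]
Near $p_i$ take normal coordinates $z=\e y$ and measure all lengths, including $\tau$, in units of $\e$. Then
\begin{equation}\label{exp}
\begin{aligned}
g_0&=dy^2+\e^2\gamma_2+\e^3\gamma_3+O(\e^4s^4),\\
u&=s^{-2}+\e^2a_i+\e^3\,b_i\cdot y+O(\e^{15/4}s^{7/4}),\qquad b_i=2\pi^2\nabla_iW .
\end{aligned}
\end{equation}
Each derivative of a remainder gains a factor $s^{-1}$. The tensor $\gamma_2$ is quadratic in $y$ and linear in $\Rm(p_i)$, while $\gamma_3$ is cubic in $y$ and linear in $\nabla\Rm(p_i)$.

In both lines of (\ref{exp}) multiply everything after the first term by $\eta(s)$, and insert the result into $g[\,\cdot\,,\,\cdot\,]$. This defines a metric $\tilde g$ that equals $g_T$ for $1\leq s\leq2$ and equals $g[g_0,u]$ outside the regions $s<3$. It is smooth and complete on the manifold $M$ obtained from $S^1\times X$ by replacing each $S^1\times B^4$ with $B^2\times S^3$.

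Let $\sigma$ be a positive function comparable to $d(\cdot,p_i)$ near $p_i$ and to $r$ on the end. Let $\|h\|_{m,\beta}$ be the supremum of $\sigma^\beta$ times the scale-invariant $C^{m,1/2}$ norm of $h$ on balls of radius comparable to $\sigma$. These balls are taken in local covers that unwrap the short circles, so Schauder estimates hold uniformly in $\e$.

The error $E=\Ric(\tilde g)$ vanishes for $s\leq2$. Equations (\ref{ric}) and (\ref{exp}) give $E=O(\e^4\sigma^{-4})$, so
\begin{equation}\label{E}
\|E\|_{0,\delta+2}\leq C\e^{2+\delta}.
\end{equation}
Near $p_i$, in units of $\e$, they give more precisely
\begin{equation}\label{E2}
E=\e^2E_2+\e^3E_3+O(\e^{15/4}s^{-9/4}),\qquad E_2=O(s^{-4}),\quad E_3=O(s^{-3}).
\end{equation}
Here $E_2$ and $E_3$ are the linearized Ricci tensors, about $g_T$, of the terms of order $\e^2$ and $\e^3$ in $\tilde g$.

\begin{proposition}\label{main}
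Let $(p_1,\dots,p_N)$ range over a compact set of configurations of distinct points. For small $\e$ there are an invariant tensor $h$ with $\|h\|_{2,\delta}\leq C\e^{2+\delta}$ and vectors $\lambda_i\in T_{p_i}X$ with the following properties.
\begin{enumerate}
\item[(a)] The $\lambda_i$ depend continuously on the configuration, and are covariant under $SO(3)$ and under relabelling.
\item[(b)] If every $\lambda_i$ vanishes, then $\tilde g+h$ is Ricci-flat.
\item[(c)] Uniformly, $\lambda_i=C_1\e^3\nabla_iW+O(\e^{15/4})$, with a constant $C_1>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g=\tilde g+h$ let $\xi^a=g^{bc}(\Gamma^a_{bc}-\tilde\Gamma^a_{bc})$. Let $\omega(\lambda)$ be the tensor equal to $(1-\eta(s))\,o_{\lambda_i}$ near each $p_i$ and to zero elsewhere. We solve
\begin{equation}\label{DT}
\Ric(g)-\tfrac12\mathcal L_\xi g\equiv E+\tfrac12\Delta_Lh+\mathcal N(h)=\omega(\lambda),
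\end{equation}
where $\mathcal N$ collects the nonlinear terms. Near each hole we require $h$ to be orthogonal in $L^2(g_T)$ to all the tensors $(1-\eta)o_c$.

\emph{The linear problem.} We claim that, under this condition, the equation $\frac12\Delta_Lh-\omega(\lambda)=f$ implies
\begin{equation}\label{lin}
\|h\|_{2,\delta}+\e^\delta|\lambda|\leq C\|f\|_{0,\delta+2},
\end{equation}
with $C$ independent of $\e$. Suppose not. Take a sequence with $\e\to0$, along which the configurations converge, the left side equals $1$ and $\|f\|_{0,\delta+2}\to0$.

Near $p_i$, in units of $\e$, a subsequence of $(\e^\delta h,\e^\delta\lambda_i)$ converges locally. The limit satisfies $\frac12\Delta_Lh_\infty=(1-\eta)o_{\lambda_\infty}$ on $g_T$, with $h_\infty=O(s^{-\delta})$. Pairing with $o_{\lambda_\infty}$ and integrating by parts gives $\lambda_\infty=0$. (The map $c\mapsto o_c$ is injective, since $g_T$ has no parallel vector field.) Lemma \ref{inner} and the orthogonality condition then give $h_\infty=0$.

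On compact subsets of $X\setminus\{p_i\}$, a subsequence of $h$ converges to a harmonic function $h_{\tau\tau}$ and a tensor in the kernel of $\Delta_L$. Both are $O(\sigma^{-\delta})$. Their singularities at the $p_i$ are removable because $\delta<2$. They vanish by the maximum principle and Lemma \ref{outer}.

There remain the necks $A\e\leq d(\cdot,p_i)\leq1/A$ and the region $r\geq A$, for a large fixed $A$. There $\sigma^2|\Rm|\leq C/A$, so
\[
\Delta|h|\geq-\big(C/A+o(1)\big)\sigma^{-\delta-2}.
\]
Since $0<\delta<1$, the Laplacians of $d^{-\delta}$ and $r^{-\delta}$ are at most $-c\,\sigma^{-\delta-2}$ on the respective regions. On the boundaries we have just shown that $\sigma^\delta|h|\to0$. Comparison gives $\sigma^\delta|h|\leq C/A+o(1)$ everywhere. For large $A$ the Schauder estimate contradicts the normalization, and (\ref{lin}) is proved.

For fixed $\e$, the operator $\nabla^*\nabla$ is an isomorphism between these weighted spaces, by the maximum principle with the barrier $r^{-\delta}$. The curvature terms are $O(r^{-3})$ and form a compact perturbation. We have added $4N$ unknowns and $4N$ conditions, so the index is zero. Hence (\ref{lin}) gives a uniformly bounded inverse.

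\emph{The nonlinear problem.} Since $\sigma\geq c\,\e$,
\[
\|\mathcal N(h)-\mathcal N(h')\|_{0,\delta+2}\leq C\e^{-\delta}\big(\|h\|_{2,\delta}+\|h'\|_{2,\delta}\big)\|h-h'\|_{2,\delta}.
\]
By (\ref{E}) and the contraction principle, (\ref{DT}) has a unique solution in a ball $\|h\|_{2,\delta}\leq C\e^{2+\delta}$. It is smooth by elliptic regularity. All the data depend continuously on the configuration and are covariant, so uniqueness gives (a).

If $\lambda=0$, the Bianchi identity gives $\Delta|\xi|^2+\xi\cdot\nabla|\xi|^2=2|\nabla\xi|^2$, as in \cite{FLW}. Since $\xi$ decays, it vanishes by the maximum principle. This proves (b).

\emph{The value of $\lambda_i$.} Work near $p_i$ in units of $\e$, so that $h=O(\e^2s^{-\delta})$. Pair (\ref{DT}) in $L^2(g_T)$ with $o_c$, cut off radially where $s$ is a small fixed multiple of $1/\e$. The right side gives $C_0\,\lambda_i\cdot c$ with $C_0>0$. The terms on the left that contain $h$ are negligible:
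\begin{itemize}
\item The Lichnerowicz operator of $g_T$ can be moved onto the cut-off zero mode, where it produces $O(\e^5)$ on a region of volume $O(\e^{-4})$. There $h=O(\e^{2+\delta})$, so the contribution is $O(\e^{3+\delta})$.
\item Since $\tilde g-g_T=O(\e^2s^2)$, the difference of the two Lichnerowicz operators applied to $h$ is $O(\e^4s^{-\delta})$. It contributes $O(\e^{3+\delta})$.
\item The term $\mathcal N(h)=O(\e^4s^{-2-2\delta})$ contributes $O(\e^4)$.
\end{itemize}

The remainder in (\ref{E2}) contributes $O(\e^{15/4})$. The tensor $E_2$ is even under $y\to-y$ and $o_c$ is odd, so their pairing vanishes. The part of $E_3$ that comes from $\gamma_3$ contributes a vector depending linearly and $O(4)$-covariantly on $\nabla\Rm(p_i)$. Such a vector is a sum of contractions of $\nabla\Rm$, and these vanish for a Ricci-flat metric.

We are left with the part $E_b$ of $E_3$ that is linear in $b=b_i$. The cut-off may be removed at a cost $O(\e^5)$. The tensor $E_b-\frac12(\mathrm{tr}E_b)g_T$ is divergence-free and $\Delta f_c=0$, so the pairing is a flux at infinity. By (\ref{ric}), $E_b$ is trace-free for $s>3$. With $\mathbf n=y/s$, the same formula gives
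\[
E_b(\mathbf n,\nabla f_c)=s^{-3}\big[16(b\cdot\mathbf n)(c\cdot\mathbf n)+8\,b\cdot c\big]+O(s^{-4}).
\]
The bracket averages to $12\,b\cdot c$ over the sphere. Therefore
\[
\int\langle E_b,o_c\rangle=4\pi\cdot2\pi^2\cdot12\;b\cdot c=96\pi^3\,b\cdot c .
\]
Together with $b_i=2\pi^2\nabla_iW$, this proves (c).
\end{proof}

Physically, $-6\pi^3\e^4W$ is the Newtonian energy of the holes, including their self-energies. As a check, evaluate (\ref{W}) for two holes on the nuts of a double Taub-NUT space, at coordinate distance $D$. One finds $W=\hbox{const}+2/(3\pi LD)$. The energy $-4\pi^2\e^4/(LD)$ agrees with the strut energy of \cite{SSW} for small rods, of half-length $2\pi\e^2/L$. In that case $W$ has no critical point. We now show that on $X$ it does.

\section{The vacuum KK multi-black hole solution}

We first need the Green function far from the core. Take two points $p,q$ of the geometry (\ref{GH}), before dividing by $\iota$, with base points $x,x'$. Let $r=|x|$ be large and let $D=|x-x'|$. Let $U$ be the integral of $H$ along the segment from $x$ to $x'$. Let $\Theta$ be the $\chi$-displacement of $q$ from the horizontal lift of this segment through $p$. Page's function \cite{Pa} is
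\begin{equation}\label{page}
P(p,q)=\sum_{l\in\mathbb Z}\frac{U}{4\pi^2D\,[U^2+(\Theta+lL)^2]}=\frac1{4\pi LD}\sum_{m\in\mathbb Z}e^{-2\pi(|m|U-im\Theta)/L}.
\end{equation}

This is a local fundamental solution for any harmonic $H$, including ours. To see this, use the radial gauge about $x$. In it $\Theta=\chi$, and $\mathcal A$ is, up to sign, the cross product of the unit radial vector with $\nabla U$. Moreover $\partial_DU=H$, and the flat Laplacian of $U$ is $2H/D$. These relations make each Fourier mode harmonic.

The modes with $m\neq0$ decay exponentially in $D$. We multiply them by $1-\eta(8D/r)$, and continue to write $P$ for the result.

\begin{lemma}\label{far}
As $r\to\infty$,
\begin{align*}
G(p,q)&=P(p,q)+P(p,\iota q)+O(r^{-3})&&\hbox{for }|x'|\geq r/2,\\
G(p,q)&=\frac1{2\pi Lr}+O(r^{-3})&&\hbox{for $q$ in a fixed compact set},\\
R(p)&=\frac{H}{12L^2}+\frac1{8\pi Lr}+O(r^{-3}).
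\end{align*}
The gradient of the last error is $O(r^{-3})$. So are the first and second derivatives of the other two errors, provided that $d(p,q)$ is bounded below.
\end{lemma}

\begin{proof}
Consider first the regular part of $P$. The terms with $l\neq0$ are smooth and symmetric near the diagonal, where they sum to $H/(12L^2)$. The term $l=0$ is a fundamental solution on the cover that unwraps the circle. After lengths are divided by $r$, the metric differs from a flat one by $O(1/r)$ on a ball of fixed size. The difference between this term and $1/(4\pi^2d^2)$ is then $O(1/r)$ on the boundary of the ball, and its Laplacian is $O(1/r)$ inside. In the original units the difference is therefore $O(r^{-3})$ in $W^{2,8}\subset C^1$ near $p$.

Now regard $P(p,q)+P(p,\iota q)$ as a function of $q\in X$. For $|x'|\leq r/2$ it is a sum of two Coulomb potentials, equal to $1/(2\pi Lr)+O(|x'|^2r^{-3})$. Interpolate it to the constant $1/(2\pi Lr)$ on a fixed neighbourhood of the core. In a fixed ball about $p$, use a cut-off to replace the singular term $1/(4\pi^2d^2)$ of the metric (\ref{GH}) with that of $g_0$.

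The two metrics are exponentially close. Hence the resulting function solves the Green equation of $X$ up to an error whose local $L^8$ norm is
\[
O(r^{-3})\big(e^{-c\,d(p,\cdot)}+e^{-c\zeta}\big).
\]
Balls of radius $t$ in $X$ have volume at least $c\min(t^4,t^3)$, so the Li-Yau bound \cite{LY} gives $G\leq C(d^{-2}+d^{-1})$. The Green potential of the error is therefore $O(r^{-3})$. Interior estimates give the same bound for its gradient in $q$.

This proves the three formulas, since $P(p,\iota p)=1/(8\pi Lr)$. The gradient of $R$ is twice the $q$-gradient of the regular part, so it obeys the stated estimate. Away from the diagonal the errors are harmonic in each variable, up to exponentially small terms. Interior estimates give the remaining bounds.
\end{proof}

\subsection{Balancing the black holes}

Write $N=n+k$, with $n\geq3$ odd and $k\in\{0,1\}$. Choose axes $\mathbf e_1,\mathbf e_2,\mathbf e_3$ in $\mathbb R^3$. Let $Q$ be the rotation about $\mathbf e_3$ through $2\pi/n$, and let $p_*$ be the point of the core with $\ell_1$ along $\mathbf e_3$. Since $n$ is odd, $p_*$ is the only fixed point of each non-trivial power of $Q$, and no such power fixes a non-zero tangent vector at $p_*$.

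Let $\Sigma\subset X$ be the surface on which $\ell_1\perp\mathbf e_2$ and, off the core, $\mathbf e_2$ lies along $\ell_2$ or $\ell_3$. It is a component of the fixed set of the half-turn about $\mathbf e_2$. It is a cylinder with coordinates $(\theta,\zeta)$, where $\theta\in\mathbb R/\pi\mathbb Z$ is the angle between $\ell_1$ and $\mathbf e_3$. We give $\zeta$ a sign: it is positive when $\mathbf e_2$ lies along $\ell_2$, and negative when $\mathbf e_2$ lies along $\ell_3$. The point $p_*$ is $(0,0)$.

For $p\in\Sigma\setminus\{p_*\}$ put black holes at $p,Qp,\dots,Q^{n-1}p$, and one more at $p_*$ if $k=1$. This configuration has dihedral symmetry. By Proposition \ref{main}(a), the force at $p_*$ vanishes, and the other forces are rotated copies of one vector $\lambda(p)$ tangent to $\Sigma$. By part (c), $\e^{-3}\lambda$ converges uniformly on compact sets to $C_1\nabla w$, where
\[
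w(p)=R(p)+\sum_{j=1}^{n-1}G(p,Q^jp)+2k\,G(p,p_*).
\]
We shall compute the winding of $\nabla w$ along the boundary of the region $\mathcal D$ obtained from $\{|\zeta|\leq\zeta_0\}$ by removing a small disc about $p_*$.

Near $p_*$ the leading part of $w$ is positive and homogeneous of degree $-2$ in normal coordinates. So $\nabla w$ points towards $p_*$ on a small circle, and its winding number there is $1$.

For large $|\zeta|$, let $\rho$ be the distance of the base point $x$ from the $\mathbf e_3$-axis. Thus $\rho=r$ for $\zeta<0$ and $\rho=r|\cos\theta|$ for $\zeta>0$. We have $|x-Q^jx|=2\rho\sin(\pi j/n)$. Also $|x+Q^jx|\geq cr$, because $n$ is odd. Lemma \ref{far} gives
\begin{equation}\label{wfar}
w=\frac{H}{12L^2}+\sum_{j=1}^{n-1}P(p,Q^jp)+\sum_{j=0}^{n-1}\frac1{4\pi L|x+Q^jx|}+\frac{k}{\pi Lr}+O(r^{-3}).
\end{equation}
There are three regimes.

\emph{Far from the axis.} At fixed $\theta$ we have $r\partial_rD=D$, $r\partial_rU=D$ and $\partial_r\Theta=0$. The Fourier series in (\ref{page}) then gives
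\[
r\partial_rP=-\frac{1+O(De^{-\pi D/L})}{4\pi LD}.
\]
This is negative when $\rho\geq\rho_0$, for a constant $\rho_0$ independent of $r$. All the Coulomb terms in (\ref{wfar}) also decrease with $r$. Keeping only the one with $j=0$, we find for large $r$ that
\begin{equation}\label{r1}
r\partial_rw\leq\frac1{12\pi Lr}-\frac1{8\pi Lr}+O(r^{-2})<0\qquad(\rho\geq\rho_0).
\end{equation}

\emph{Near the axis.} This occurs only for $\zeta>0$. Use $\rho=r\cos\theta$ as a signed coordinate at fixed $r$. The function $w$ is even in $\rho$, by the half-turn about $\mathbf e_3$, and $R(p)$ does not depend on $\rho$. On the axis, $Q^j$ shifts $\chi$ by $\pm2jL/n$. As $r\to\infty$, $w$ therefore converges in $C^2([-\rho_0,\rho_0])$ to
\[
\frac1{12L^2}+\frac1{4\pi^2}\sum_{j=1}^{n-1}\sum_{l\in\mathbb Z}\frac1{4\rho^2\sin^2(\pi j/n)+(l+2j/n)^2L^2}.
\]
No denominator vanishes, since $n$ is odd. This limit has a negative derivative with respect to $\rho^2$. Hence, for large $r$,
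\begin{equation}\label{r2}
\rho\,\partial_\rho w<0\qquad(0<|\rho|\leq\rho_0).
\end{equation}

\emph{On the axis.} Here the $n$ holes are equally spaced around one KK circle, and (\ref{wfar}) becomes
\[
w=\frac{n^2H}{12L^2}+\frac{n}{8\pi Lr}+\frac{k}{\pi Lr}+O(r^{-3}).
\]
Therefore
\begin{equation}\label{r3}
r\partial_rw=\frac{2n^2-3n-24k}{24\pi Lr}+O(r^{-2})\qquad(\rho=0).
\end{equation}
The numerator is odd, so it is not zero.

Take $\zeta_0$ large and consider the vector $(\partial_\theta w,\partial_\zeta w)$. On $\zeta=-\zeta_0$ its second component is positive by (\ref{r1}), so its winding number is $0$. On $\zeta=\zeta_0$ it never vanishes, by (\ref{r1})--(\ref{r3}), and it can point along $(0,1)$ only at $\theta=\pi/2$. There $\partial_\theta w$ changes from positive to negative. Its winding number with increasing $\theta$ is thus $0$ or $1$.

In the boundary orientation of $\mathcal D$, both the circle $\zeta=\zeta_0$ and the small circle are traversed in reverse. The total winding number is therefore $-1$ or $-2$. For small $\e$ the continuous field $\lambda$ has the same total winding number, so it vanishes somewhere in $\mathcal D$. By Proposition \ref{main}(b), the corresponding metric $g$ is Ricci-flat.

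This metric is complete and smooth on $M$, and it is invariant. It therefore has the form $V^2d\tau^2+\hat g$, where $V$ vanishes exactly on $N$ three-spheres. Smoothness fixes the surface gravity of each to be $1/(2\e)$. Einstein metrics are analytic, so the continuation $\tau=it$ extends across each sphere as a regular bifurcate horizon. Since $h=O(\e^2)$ relative to $g_T$ near the holes, the horizons are nearly round. This proves part (i) of the theorem.

\subsection{Absence of spatial symmetries}

Suppose that $\hat g$ has a non-zero Killing field $Y$ along some sequence $\e\to0$. We may assume that the positions converge to distinct points $p_i$. Normalize $(Y,\nabla Y)$ at a fixed point away from them. By Killing transport, a subsequence converges to a non-zero Killing field of $X\setminus\{p_i\}$. This limit is a generator $Y_0$ of $SO(3)$.

On the Tangherlini slice $|\Ric_{\hat g}|$ is proportional to $(s+1/s)^{-4}$, which has non-zero gradient at $s=2$. For small $\e$, the $i$-th hole is therefore enclosed by a level sphere $S_i$ of $|\Ric_{\hat g}|$, and $Y$ is tangent to $S_i$. The inner product of a Killing field with the tangent of a geodesic is constant. So $Y$ is orthogonal to every geodesic that leaves $S_i$ normally.

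The shortest geodesics from $S_i$ to nearby fixed points converge to the radial geodesics from $p_i$. Hence $Y_0$ is orthogonal to all of these, and $Y_0(p_i)=0$ for every $i$. But $Y_0$ has only one zero, a contradiction. Thus $\hat g$ has no Killing field when $\e$ is small.

Now decompose a spacetime Killing field on a static slice into a tangential part and a normal component $f$. The slice is totally geodesic, so the tangential part is a Killing field of $\hat g$, and vanishes. The normal component obeys $\nabla^2f=f\,\Ric_{\hat g}$, as does $V$. Then $V\nabla f-f\nabla V$ is also a Killing field of $\hat g$, so $f/V$ is constant. This proves part (iii).

\subsection{Thermodynamic description}

Lemma \ref{far} gives $u=2\pi N\e^2/(Lr)+O(r^{-3})$. Consider the components of $h$ in the natural orthonormal frame of (\ref{GH}). By (\ref{DT}), their scalar Laplacians are $O(\e^{2+\delta}r^{-7/2})$. They differ from their averages over the KK circle by $O(r^{-11/4})$, because of the bound on $\nabla^2h$. The averages solve a Poisson equation on $\mathbb R^3$. Hence
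\[
h_{ab}=\frac{A_{ab}}r+O(r^{-3/2}),\qquad A_{ab}=O(\e^{11/4}).
\]
At order $r^{-2}$ the condition $\xi=0$ gives $A_{\chi i}=0$ and $A_{ij}=-(A_{\tau\tau}+A_{\chi\chi})\delta_{ij}$. Modulo $\iota$, we obtain
\begin{equation}\label{asym}
ds^2=-\Big(1-\frac{c_t}r\Big)dt^2+\Big(1+\frac{c_\chi}r\Big)(d\chi+\mathcal A)^2+\Big(1+\frac{c_t-c_\chi}r\Big)dx^2+O(r^{-3/2}),
\end{equation}
where
\[
c_t=\frac{8\pi N\e^2}L+O(\e^{11/4}),\qquad c_\chi=\frac L\pi+\frac{4\pi N\e^2}L+O(\e^{11/4}).
\]
Removing balls from $X$ does not change its fundamental group, so the KK circle is still non-contractible. This proves part (ii) and completes the proof of the theorem.

We use the standard mass and tension for KK asymptotics \cite{KKRS,SSW}, with solid angle $2\pi$ because of the identification $\iota$. They are
\begin{align*}
M&=\frac L8(2c_t-c_\chi)=-\frac{L^2}{8\pi}+\frac{3\pi}2N\e^2+O(\e^{11/4}),\\
\mathcal T&=\frac18(c_t-2c_\chi)=-\frac L{4\pi}+O(\e^{11/4}).
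\end{align*}
The leading terms belong to the instanton. In particular, the total mass is negative. The Bekenstein-Hawking entropy is
\[
S=4\pi^2N\e^3\big(1+O(\e^2)\big).
\]

The function $V$ is harmonic on the slice. Its flux is $8\pi T_HS$ through the horizons and $\pi Lc_t$ at infinity. Equating the two gives the exact Smarr relation
\[
2M=3T_HS+\mathcal TL .
\]
The leading terms above also satisfy $dM=T_HdS+\mathcal TdL$, without the strut term needed in \cite{SSW}. We claim the first law only at this order, since the winding argument does not show that the positions depend differentiably on $\e$.

All the horizons have the same temperature, so the configuration is in thermal as well as mechanical equilibrium. At fixed $L$, the number of distinct regular solutions with a given temperature grows without bound as $T_H\to\infty$.

\subsection{The polyhedral solutions}

For a few values of $N$ the positions can be given exactly. At a point of the core, a rotation of order at least three about $\ell_1$ fixes no non-zero tangent vector. If every hole is fixed by such a symmetry of the configuration, Proposition \ref{main}(a) forces all the $\lambda_i$ to vanish. This happens for the three face axes of a cube ($N=3$) and its four diagonals ($N=4$). It also happens for the five-fold and three-fold axes of an icosahedron ($N=6$ and $N=10$).

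The same argument puts a single black hole on the core. Passing to the double cover of $X$ then gives a regular binary, with a KK circle of length $2L$. These last two solutions keep an axial symmetry.

\section{Multiple charged KK black holes}

The charging transformation of \cite{GR,KKRS}, which was also used in \cite{SSW}, requires only that the seed be a static vacuum metric. Consider the Lagrangian
\[
R-\tfrac12(\partial\phi)^2-\tfrac14e^{\alpha\phi}F^2 .
\]
For $0\leq B<1$ put
\[
\mu=\frac{12}{3\alpha^2+4},\qquad\Omega=\frac{1-B^2V^2}{1-B^2}.
\]
The transformation sends our solution to
\begin{equation*}
ds^2=-\Omega^{-2\mu/3}V^2dt^2+\Omega^{\mu/3}\hat g,\qquad A_t=\sqrt\mu\,\frac{BV^2}\Omega,\qquad e^\phi=\Omega^{\alpha\mu/2}.
\end{equation*}

By the maximum principle $0\leq V<1$. So $\Omega$ is smooth and positive, tends to $1$ at infinity, and is constant on the horizons. The new solution is therefore regular as well. All $N$ holes have the temperature $(1-B^2)^{\mu/2}/(4\pi\e)$, and the same potential difference $\sqrt\mu\,B$ from infinity. The total entropy is $(1-B^2)^{-\mu/2}S$. We thus obtain $N$ static non-extremal charged black holes in equilibrium, for every dilaton coupling and every $B$ in the non-extremal range.

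\section{Conclusions}

We have shown that any number $N\geq3$ of static non-extremal spherical black holes can be in equilibrium in a five-dimensional vacuum with a twisted KK circle. The conical singularities of \cite{SSW} are absent, and no bubble takes their place. The change that makes this possible is to replace the multi-Taub-NUT background by the Atiyah-Hitchin one. This instanton has no zero modes, and the interaction energy of the holes on it has a critical point for topological reasons. The resulting spacetimes have only one Killing field. Their Euclidean sections are complete Ricci-flat five-manifolds.

The construction has limits. The metric is not known in closed form, the holes are small compared with the KK circle, and the asymptotic region carries the reflection $\iota$. We have not studied stability. It would be interesting to follow these solutions to larger horizons, and to find out which unequal masses can be balanced.

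\end{document}
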